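\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Sec}{\mathrm{Sec}\,}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{\Large\bf Sharp dimension estimates for harmonic functions\\ on semiplanar graphs with nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Jost proved that on an infinite semiplanar graph with nonnegative combinatorial curvature, the harmonic functions of growth rate at most $d\geq1$ form a space of dimension at most $Cd$, with an unspecified absolute constant $C$. We prove the bound $\frac{15}{4}d+1$. Among graphs with finitely many faces of degree $12$, we show that the largest possible dimension is exactly $3d$ for every positive integer $d$. With infinitely many such faces it can be at least $\lfloor 3.36\,d\rfloor$. In particular, the Euclidean bound $2d+1$ holds for $d=1$ and fails for every integer $d\geq 2$. We also prove a linear estimate without any curvature assumption, for graphs of finite topological type with bounded facial degree and quadratic volume growth. The upper bounds come from a length--area inequality for square tilings, and the examples from homogenization.
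\end{abstract}

\section{Introduction}

This paper concerns the constant in the dimension estimate of Hua and Jost \cite{HJ} for polynomial growth harmonic functions on graphs with nonnegative combinatorial curvature.

Yau conjectured that on a complete manifold with nonnegative Ricci curvature the harmonic functions of a given polynomial growth form a finite dimensional space. This was proved for surfaces by Li--Tam \cite{LT} and Donnelly--Fefferman \cite{DF}, and in general by Colding--Minicozzi \cite{CM1}. The correct order in the growth rate was found in \cite{CM2,L}. Yau also asked whether, for integer growth rates, the dimension is at most the Euclidean one. This is true for surfaces \cite{LT}, and counterexamples in higher dimensions were recently announced \cite{OA}. For graphs with nonnegative combinatorial curvature, Hua--Jost--Liu \cite{HJL} obtained a quadratic bound, which Hua--Jost \cite{HJ} improved to a linear one. He--Hua \cite{HH} carried the method of \cite{HJ} over to penny graphs. These linear bounds rest on volume doubling, the Poincar\'e inequality and Moser iteration, and their constants are not explicit.

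We turn to the statements. Let $G=(V,E,F)$ be an infinite semiplanar graph and let $X=S(G)$ be the surface in which every face is a regular polygon of side one. Put $D=\sup_{f\in F}\deg(f)$. We write $\Sec G\geq0$ if
$$\Phi(x)=1-\frac{d_x}{2}+\sum_{f\ni x}\frac1{\deg(f)}\geq 0$$
at every vertex $x$, where $d_x$ is the degree of $x$. With $d^G$ the graph distance and $p$ a fixed vertex, let
$$H^d(G)=\Big\{u:V\to\R\ \Big|\ \sum_{y\sim x}(u(y)-u(x))=0,\ \ |u(x)|\leq C_u(1+d^G(p,x))^d\ \text{ for all }x\Big\}.$$
The main theorem of \cite{HJ} says that $\dim H^d(G)\leq Cd$ if $\Sec G\geq0$ and $d\geq1$. Our estimate involves the number
$$\alpha=\chi(X)-\sum_{x\in V}\Phi(x),$$
which lies in $[0,1]$ when $\Sec G\geq 0$, and equals $1$ for tilings of the Euclidean plane.

\begin{theorem}\label{main}
Let $G$ be an infinite semiplanar graph with $\Sec G\geq0$, and let $d>0$. If $\alpha=0$, then $\dim H^d(G)$ is at most the number of ends of $X$, which is one or two. If $\alpha>0$, then
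\begin{equation}\label{all}
\dim H^d(G)\leq 2\Big\lfloor \frac{15}{8}\alpha d\Big\rfloor+1 .
\end{equation}
If $\alpha>0$ and $G$ has only finitely many faces of degree $12$, for instance if $D\leq 11$, then
\begin{equation}\label{sharp}
\dim H^d(G)\leq \min\Big\{\lceil 3\alpha d\rceil,\ 2\Big\lfloor \frac32\alpha d\Big\rfloor+1\Big\}.
\end{equation}
\end{theorem}

One might expect the true bound to be $2d+1$, as on $\mathbb Z^2$ and on smooth surfaces. It is not, even when $\Phi\equiv0$.

\begin{theorem}\label{examples}
For every $d>0$ there is an edge-to-edge tiling $G$ of $\R^2$ by regular triangles and hexagons with
$$\dim H^d(G)\geq\lfloor 3d\rfloor,$$
and one by regular triangles, squares and dodecagons with $\dim H^d(G)\geq\lfloor 3.36\,d\rfloor$.
\end{theorem}

The two theorems have the following immediate consequences.

\begin{corollary}
Consider infinite semiplanar graphs with $\Sec G\geq0$.
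\begin{enumerate}
\item[(a)] For every positive integer $d$, the maximum of $\dim H^d(G)$ over the graphs with finitely many faces of degree $12$ is exactly $3d$.
\item[(b)] For a positive integer $d$, the inequality $\dim H^d(G)\leq 2d+1$ holds for all $G$ if and only if $d=1$.
\item[(c)] On one-ended graphs with finitely many faces of degree $12$, harmonic functions of growth rate less than $2/3$ are constant. This fails at the rate $2/3$.
\end{enumerate}
\end{corollary}

Part (c) contrasts with the cotangent Laplacian on Delaunay triangulations with bounded edge lengths, for which harmonic functions of sublinear growth are constant \cite{LLLR}. We do not determine the best coefficient of $d$ when infinitely many dodecagons are allowed. The theorems place it between $3.36$ and $3.75$, and they show that the hypothesis of \eqref{sharp} cannot be dropped.

For a linear bound alone, curvature is not needed, and neither is volume doubling or the Poincar\'e inequality. Write $|B^G_R(p)|=\sum_{d^G(p,x)\leq R}d_x$.

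\begin{theorem}\label{general}
Let $G$ be a semiplanar graph such that $S(G)$ is homeomorphic to a closed surface minus $N\geq1$ points. Suppose that $D<\infty$ and $\theta:=\limsup_{R\to\infty}R^{-2}|B_R^G(p)|<\infty$. Then for every $d>0$,
$$\dim H^d(G)\leq N+\frac{D\theta}{4}\,d .$$
\end{theorem}

The proofs have three ingredients. First, a harmonic function and its conjugate assign a square in the plane to each edge, as in Brooks--Smith--Stone--Tutte \cite{BSST} and Benjamini--Schramm \cite{BS}. A space of large dimension contains a function for which many squares overlap. This step is in the spirit of Cheng's multiplicity bound \cite{Che}, and we avoid unique continuation by collapsing a large finite part of the graph. Second, a discrete form of the length--area method for multivalent functions (see \cite{Ha}) shows that overlap forces growth. We leave the norm on the target plane free and then adapt it to the faces. Third, on large scales a region of triangles conducts three times as well as a region of hexagons. Piccinini and Spagnolo \cite{PS} found that the best H\"older exponent for $\dv(\sigma\nabla u)=0$ in the plane, with scalar $\sigma_1\leq\sigma\leq\sigma_2$, is $\frac4\pi\arctan\sqrt{\sigma_1/\sigma_2}$, with alternating sectors as the extremal case. For $\sigma_2=3\sigma_1$ this is $2/3$, and our examples are modelled on theirs. Dimension estimates for such equations are due to Li--Wang \cite{LW}.

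\section{Preliminaries and Notations}

We follow the conventions of \cite{HJ}. A semiplanar graph is a simple graph embedded in a connected surface without boundary so that every face is a closed disk, with $3\leq d_x<\infty$ and $3\leq \deg(f)<\infty$. All graphs below are infinite. The letters $C,c$ denote positive constants independent of the scale $R$. They may depend on the graph and on the functions considered, unless we say otherwise.

Let $\Sec G\geq0$. We use the following known facts.
\begin{itemize}
\item Only finitely many vertices have $\Phi\neq0$, one has $\sum\Phi\leq\chi(X)$, and $X$ is homeomorphic to the plane, the cylinder or the open M\"obius band (\cite{DM,CC,Ch}; see \cite[Section 2]{HJL}).
\item One has $d_x\leq6$, $D<\infty$ and $|B^G_R(p)|\leq CR^2$ for $R\geq1$. On $V$, the metric $d^G$ is bi-Lipschitz equivalent to that of $X$ \cite{HJL}.
\item Harmonic functions satisfy the mean value inequality \cite[Section 3]{HJ}
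\begin{equation}\label{mvi}
u(x)^2\leq \frac{C(D)}{|B_R^G(x)|}\sum_{y\in B^G_R(x)}u(y)^2d_y .
\end{equation}
\item The degrees of the faces at a vertex with $\Phi=0$ form one of the patterns \cite{GS,HJL}
\begin{gather*}
(3,7,42),\ (3,8,24),\ (3,9,18),\ (3,10,15),\ (4,5,20),\ (5,5,10),\\
(4,8,8),\ (3,12,12),\ (4,6,12),\ (6,6,6),\ (3,3,4,12),\ (3,3,6,6),\\
(3,4,4,6),\ (4,4,4,4),\ (3,3,3,3,6),\ (3,3,3,4,4),\ (3,3,3,3,3,3).
\end{gather*}
\end{itemize}

The next two lemmas are standard descriptions of $G$ near infinity.

\begin{lemma}\label{cone}
Let $\Sec G\geq0$. If $\alpha=0$, then $|B^G_R(p)|=o(R^2)$. If $\alpha>0$, then $X$ is homeomorphic to the plane, and outside a compact set it is isometric to a region $\{r>r_0\}$ of the flat cone of angle $2\pi\alpha$, where $r$ is the distance from the apex.
\end{lemma}

\begin{proof}
If $X$ is not a plane, then $\chi(X)=0$. So $X$ is a flat cylinder or M\"obius band, $\alpha=0$, and the area grows linearly. If $X$ is a plane, smooth its finitely many conical points. On a complete plane of total curvature $2\pi(1-\alpha)$ the ball of radius $R$ has area $(\pi\alpha+o(1))R^2$ \cite{Sh}. This settles the case $\alpha=0$.

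If $\alpha=1$, then $X=\R^2$. If $0<\alpha<1$, develop into $\R^2$ the exterior of a cycle $\gamma$ surrounding all conical points. The holonomy is a nontrivial rotation, so the distance $r$ from its centre is well defined on this exterior. Shortest paths to $\gamma$ develop to segments, so $r-\operatorname{dist}(\cdot,\gamma)$ is bounded. For large $t$ the level set $\{r=t\}$ is therefore a closed curve of curvature $1/t$. Its length is $2\pi\alpha t$ by the Gauss--Bonnet formula, and the gradient lines of $r$ give polar coordinates.
\end{proof}

\begin{lemma}\label{faces}
Let $\Sec G\geq0$ and $\alpha>0$. Outside a finite set, either all vertices have pattern $(4,8,8)$, or all faces have degree $3,4,6$ or $12$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex such that $\Phi=0$ at all vertices of the faces containing $x$. Suppose that $x$ has one of the first six patterns. Let $f$ be a triangle or pentagon at $x$, and let $a\neq b$ be the other two degrees. By the list, a vertex of $f$ that lies on another face of degree $a$ or $b$ has the same pattern as $x$. So the degrees of the neighbours of $f$ alternate between $a$ and $b$, which is impossible as $\deg(f)$ is odd.

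In the remaining patterns an octagon occurs only in $(4,8,8)$. Every edge at such a vertex lies on an octagon, so this pattern propagates along edges. Since $G$ has one end, the lemma follows.
\end{proof}

\section{Length--Area Inequality}

In this section $G$ is only assumed to satisfy the hypotheses of Theorem \ref{general}.

A \emph{core} is a compact subsurface $\Omega\subset X$, bounded by $N$ disjoint cycles of $G$, whose complement consists of $N$ half-cylinders. Every finite set lies in a core. To see this, push a distant essential curve of each end into the graph and extract an essential simple cycle. Collapsing the boundary of the $i$-th half-cylinder to a single vertex $o$ gives a locally finite cell decomposition $G_i$ of the plane, possibly with loops and multiple edges at $o$. We orient this plane.

An oriented edge $e$ of $G_i$ has a tail $e^-$, a head $e^+$, a left face $e^l$ and a right face $e^r$. Put $\diamond e=\{e^-,e^+,e^l,e^r\}$. For a function $\eta$ on vertices and faces let
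$$\partial_e\eta=\eta(e^+)-\eta(e^-),\qquad \partial_e^*\eta=\eta(e^l)-\eta(e^r),\qquad \nabla_e\eta=(\partial_e\eta,\partial^*_e\eta),$$
and let $\osc_e\eta$ be the oscillation of $\eta$ on $\diamond e$. In sums each edge is counted once.

\begin{definition}
A \emph{pair} $\Psi=(u,v)$ on $G_i$ consists of a function $u$ on vertices and a function $v$ on faces such that $\partial_eu=\partial_e^*v=:s_e$ for all $e$. It has \emph{growth $d$} if $|u|\leq C(1+d^{G_i}(o,\cdot))^d$. The \emph{square} $S_e\subset\R^2$ has corners $(u(e^\pm),v(e^l))$ and $(u(e^\pm),v(e^r))$. The \emph{valence} of $\Psi$ is the supremum of the number of edges whose squares have a common interior point.
\end{definition}

In a pair, $u$ is harmonic on $G_i$ and $v$ is harmonic on the dual graph. Conversely, since the plane is simply connected, every harmonic $u$ on $G_i$ has a conjugate $v$, unique up to a constant.

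\begin{lemma}\label{reduction}
Let $\mathcal H\subset H^d(G)$ be a finite dimensional subspace containing the constants. There are a core and integers $n_i\geq0$ with $\dim\mathcal H\leq N+\sum_i n_i$ such that:
\begin{enumerate}
\item[(i)] $G_i$ carries a pair of growth $d$ and valence at least $n_i/2$;
\item[(ii)] if $k\geq1$ is an integer and $n_i\geq 2k$, then $G_i$ carries a two dimensional space of pairs of growth $d$ whose nonzero elements all have valence at least $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a core $\Omega$ such that restriction to $\Omega$ is injective on $\mathcal H$. Let $\mathcal E(a,b)=\sum_e\partial_ea\,\partial_eb$ be the Dirichlet form of $G$. For $u\in\mathcal H$ let $\hat u$ be the function of least energy that equals $u$ on $\Omega$. It depends linearly on $u$, it is bounded by truncation, and it is $\mathcal E$-orthogonal to all finite energy functions vanishing on $\Omega$. So $u'=u-\hat u$ vanishes on $\Omega$, is harmonic elsewhere, and has growth rate at most $d$.

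Let $1_i$ be the indicator of the vertices of the $i$-th end outside $\Omega$. The fluxes $\mathcal E(u',1_i)=\mathcal E(u,1_i)$ have sum $-\mathcal E(u,1_\Omega)=0$. Hence they all vanish on a subspace $\mathcal H_0$ of codimension at most $N-1$. For $u\in\mathcal H_0$, the function $u'$ is harmonic on each $G_i$, including at $o$. Let $n_i$ be the rank of the map sending $u\in\mathcal H_0$ to the differences of $u'$ along the edges of $G_i$ at $o$.

If all these differences vanish for all $i$, then $\hat u$ is harmonic on $\Omega$ too. It is then orthogonal to every finite energy function, hence constant, and so $u$ is constant. Thus $\dim\mathcal H_0\leq1+\sum n_i$.

For the pairs $(u',v)$ on $G_i$, the cyclic sequences of values of $v$ around $o$ form a space of dimension $n_i+1$. So there are $n_i+1$ positions at which these values can be prescribed, by a pair depending linearly on the data. Suppose that $v$ has strictly alternating signs at $2k$ positions. For generic small $t$ there are then $k$ edges leaving $o$ with $v(e^r)<t<v(e^l)$. Their squares contain $(\epsilon,t)$ in the interior for small $\epsilon>0$. Taking $k=\lfloor (n_i+1)/2\rfloor$ gives (i).

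For (ii), prescribe the values $\operatorname{Re}\big(a\exp(2\pi\sqrt{-1}\,jk/(2k+1))\big)$, $0\leq j\leq 2k$, at $2k+1$ positions in cyclic order, with $a\in\mathbb C$. The argument makes $k$ full turns in steps smaller than $\pi$. So for $a\neq0$ there are $2k$ strictly alternating signs.
\end{proof}

Now fix one $G_i$. We choose two auxiliary objects. The first is a function $\varrho\geq1$ on vertices and faces, comparable to $1+d^{G_i}(o,\cdot)$ on vertices, with $\sup_e\osc_e\varrho<\infty$. Put $\varrho_e=\min_{\diamond e}\varrho$. There are $O(R^2)$ edges with $\varrho_e\leq R$. The second is a norm $\|\cdot\|$ on $\R^2$, with unit ball $\K$ of area $|\K|$. Put
$$\br w=\max\{1,\|w\|\},\qquad Y(w)=w/\br w\in\K .$$
Given a pair, let $w_e$ be the centre of $S_e$, and define
$$Y_e=Y(w_e),\qquad \mu_e=\int_{S_e}\frac{dw}{\br w^2},\qquad b_e=\frac{|Y_e\cdot\nabla_e\varrho|}{\varrho_e},\qquad M(R)=\max_{\varrho_e\leq R}\max_{w\in S_e}\br w .$$

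\begin{lemma}\label{maxmod}
For every pair and all large $R$,
\begin{equation}\label{Mbound}
M(R)\leq C+\frac CR\sum_{R\leq\varrho_e\leq CR}|s_e| .
\end{equation}
If the pair has growth $d$, then $M(R)\leq CR^d$.
\end{lemma}

\begin{proof}
Let $A_n$ be the ball of radius $n$ about $o$, together with the finite components of its complement. Both $A_n$ and its complement are connected, so the edges between them are dual to a cycle of faces. Let $T_n$ be the sum of $|s_e|$ over all edges of these faces. The oscillation of $v$ on these faces, and that of $u$ on their vertices, is at most $T_n$. By the maximum principle for $u$ and $v$, the squares of all edges meeting $A_n$ lie in one square of side $T_n$. Since $D<\infty$, each edge contributes to boundedly many $T_n$. Averaging over $C'R\leq n\leq 2C'R$, with $C'$ large, gives \eqref{Mbound}.

The Caccioppoli inequality and quadratic volume growth give $\sum_{\varrho_e\leq CR}s_e^2\leq CR^{2d}$. The last assertion follows by the Cauchy--Schwarz inequality.
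\end{proof}

\begin{lemma}\label{stokes}
Let $\eta\geq0$ be a finitely supported function on vertices and faces, and put $\eta_e=\max_{\diamond e}\eta$. For every pair, with $C$ depending only on $\K$,
\begin{align}
2\sum_e\eta_e|S_e\cap\K|&\leq\sum_e\Big(\sqrt{\mu_e}\,|Y_e\cdot\nabla_e\eta|+C\mu_e\osc_e\eta\Big),\label{st1}\\
\sum_e\eta_e\mu_e&\leq C\sum_e\Big(1+\max_{S_e}\log\br w\Big)\sqrt{\mu_e}\,\osc_e\eta,\label{st2}\\
|Y(w)-Y_e|&\leq C\sqrt{\mu_e}\qquad (w\in S_e).\label{st3}
\end{align}
\end{lemma}

\begin{proof}
The sides of $S_e$ correspond to the elements $z\in\diamond e$: the vertical sides to the vertices and the horizontal sides to the faces. For a locally Lipschitz $1$-form $\omega$ on $\R^2$, let $\omega_{e,z}$ be its integral over that side of the positively oriented boundary of $S_e$. For fixed $z$, these sides join to a closed path within a straight line, so $\sum_e\omega_{e,z}=0$. By Stokes' theorem,
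\begin{equation}\label{identity}
\sum_e\eta_e\int_{S_e}d\omega=\sum_e\sum_{z\in\diamond e}(\eta_e-\eta(z))\,\omega_{e,z}.
\end{equation}
We apply this to
$$\omega=\frac{w_1dw_2-w_2dw_1}{\br w^2}\qquad\text{and}\qquad \omega'=\Big(\frac12+\log\br w\Big)\omega .$$
By the homogeneity of the norm, $d\omega=2\cdot 1_\K\,dw$ and $d\omega'=\br w^{-2}dw$.

Put $\epsilon_e=s_e/\br{w_e}$. Call $e$ \emph{small} if $|\epsilon_e|\leq c_0$, where $c_0=c_0(\K)$ is chosen so that then $\frac12\leq\br w/\br{w_e}\leq2$ on $S_e$. The derivatives of $\log\br w$ and of $Y$ are $O(\br w^{-1})$, and those of the coefficients of $\omega$ are $O(\br w^{-2})$. For small $e$ we therefore have \eqref{st3} and
$$\sqrt{\mu_e}\asymp|\epsilon_e|,\qquad \sqrt{\mu_e}=|\epsilon_e|+O(\epsilon_e^2),\qquad \int_{\partial S_e}|\omega|\leq C|\epsilon_e|.$$
Freezing the coefficients of $\omega$ at $w_e$ gives
$$\sum_{z\in\diamond e}(\eta_e-\eta(z))\omega_{e,z}=-\epsilon_e\,Y_e\cdot\nabla_e\eta+O(\epsilon_e^2\osc_e\eta).$$

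If $e$ is not small, then $S_e$ contains the concentric square of side $c_0\br{w_e}$, so $\mu_e\geq c(\K)$. Also $\int_{\partial S_e}|\omega|\leq C$, because $\omega$ is a bounded multiple of the angular form and a segment subtends an angle at most $\pi$. In both cases the terms of \eqref{identity} obey the stated bounds, and \eqref{st3} holds.
\end{proof}

If $k\geq1$ squares have a common interior point, then after replacing $\Psi$ by $A\Psi+B$ with suitable $A>0$ and $B\in\R^2$, they all contain $\K$. A pair of valence $k$ with this property is called \emph{normalized}.

\begin{theorem}[Length--area inequality]\label{LA}
A pair of growth $d>0$ has finite valence $k$. If $k\geq1$ and the pair is normalized, then for large $R$ we have $\sum_{\varrho_e\leq R}\mu_e\leq C\log R$ and
\begin{equation}\label{LA1}
4k|\K|\log R+\frac1d\sum_{\varrho_e\leq R}\big(\sqrt{\mu_e}-d\,b_e\big)^2\leq\frac{2k|\K|}{d}\log M(R)+d\sum_{\varrho_e\leq R}b_e^2+C .
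\end{equation}
In particular,
\begin{equation}\label{LA2}
2k|\K|\log R\leq d\sum_{\varrho_e\leq R}b_e^2+C .
\end{equation}
\end{theorem}

\begin{proof}
Apply \eqref{st2} to $\eta=\psi^2$, where $\psi=\min\{1,(2-\log\varrho/\log R)_+\}$. We have $\osc_e\eta\leq2\sqrt{\eta_e}\osc_e\psi$ and $\sum_e(\osc_e\psi)^2\leq C/\log R$. By the Cauchy--Schwarz inequality and Lemma \ref{maxmod},
\begin{equation}\label{area}
\sum_{\varrho_e\leq R}\mu_e\leq C\,\frac{(1+\log M(R^2))^2}{\log R}\leq (C_0+o(1))\log R,
\end{equation}
where $C_0$ depends on $d$ but not on the pair. Summing over dyadic ranges of $\varrho_e$ gives
\begin{equation}\label{errors}
\sum_e\Big(\frac{\mu_e}{\varrho_e}+\frac{\sqrt{\mu_e}}{\varrho_e^2}\Big)<\infty .
\end{equation}

Suppose that $k$ squares contain $\K$. Take a smooth $h:[0,\infty)\to[0,1]$ with $h=1$ on $[0,\frac12]$ and $h=0$ on $[1,\infty)$. Put $\eta=g(\varrho)$, where $g(t)=\int_t^\infty h(s/R)\,ds/s$. Then $|g'(t)|\leq1/t$ and $\nabla_e\eta=g'(\varrho_e)\nabla_e\varrho+O(\varrho_e^{-2})$. On the $k$ chosen edges, $\eta_e\geq\log R-C$. So \eqref{st1} and \eqref{errors} yield
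\begin{equation}\label{length}
2k|\K|\log R\leq\sum_{\varrho_e\leq R}\sqrt{\mu_e}\,b_e+C .
\end{equation}
We have $\sum_{\varrho_e\leq R}b_e^2\leq C_1\log R$ with $C_1$ independent of the pair. Letting $R\to\infty$ in \eqref{area} and \eqref{length} gives $2k|\K|\leq\sqrt{C_0C_1}$. Hence the valence is finite.

Now let $k$ be the valence. Almost every point lies in at most $k$ squares, so
$$\sum_{\varrho_e\leq R}\mu_e\leq k\int_{\br w\leq M(R)}\frac{dw}{\br w^2}=k|\K|\big(1+2\log M(R)\big).$$
Insert this and $2\sqrt{\mu_e}\,b_e=d^{-1}\mu_e+d\,b_e^2-d^{-1}(\sqrt{\mu_e}-d\,b_e)^2$ into \eqref{length} to get \eqref{LA1}. Finally, \eqref{LA2} follows from $M(R)\leq CR^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\mathcal H$ and the pairs of Lemma \ref{reduction}(i), with valences $k_i$, and normalize those with $k_i\geq1$. Let $\varrho=1+d^{G_i}(o,\cdot)$ on vertices, and let $\varrho(f)$ be the minimum over the vertices of $f$. Then $|\partial_e\varrho|\leq1$ and $|\partial_e^*\varrho|\leq D/2$. For $\K=\{|y_1|+\frac D2|y_2|\leq1\}$ we get $b_e\leq1/\varrho_e$ and $|\K|=4/D$.

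All ends together contain at most $(\theta/2+o(1))R^2$ edges with $\varrho_e\leq R$. So the sum of $\varrho_e^{-2}$ over these edges is at most $(\theta+o(1))\log R$. Adding \eqref{LA2} over the ends gives $\sum k_i\leq D\theta d/8$. Since $\dim\mathcal H\leq N+2\sum k_i$ and $\mathcal H$ is arbitrary, the theorem follows.
\end{proof}

\section{Optimal Dimension Estimate}

The case $\alpha=0$ of Theorem \ref{main} follows from Lemma \ref{cone} and Theorem \ref{general}. From now on let $\Sec G\geq0$ and $\alpha>0$, so that $N=1$. Fix a core. We call cells \emph{far} if they lie outside a fixed large neighbourhood of the core and of the exceptional sets in Lemmas \ref{cone} and \ref{faces}. Let $\varrho$ be the value of $r$ at far vertices and at the centres of far faces, and put $\varrho=1$ on the finitely many others.

A face $f$ of degree $m$ has inradius $a_f=\frac12\cot\frac\pi m$ and area $|f|=ma_f/2$. If $e$ separates $f$ and $g$, their centres are at distance $\ell_e=a_f+a_g$. Let $\tau_e$ be the unit tangent of $e$ and $\nu_e$ its left unit normal. We share $e$ between $f$ and $g$ with weights $t_{e,f}=t_{e,g}=\frac12$, with one exception: if $f$ is a dodecagon and $g$ is a triangle, then $t_{e,f}=1$ and $t_{e,g}=0$.

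Fix a vertex $x_f$ of each far face $f$, and let $n_f$ be the unit vector $\nabla r$ at its centre. Given a pair, put $w_f=(u(x_f),v(f))$ and $Y_f=Y(w_f)$, and define
$$Q_\ell(y)=\ell-y_1^2-\ell^2y_2^2,\qquad \Delta_f=\sum_{e\subset f}t_{e,f}\,Q_{\ell_e}(Y_f)\,(n_f\cdot\nu_e)^2 .$$

\begin{lemma}\label{facewise}
For a normalized pair of growth $d$ and large $R$,
$$\sum_{\varrho_e\leq R}b_e^2\leq2\pi\alpha\log R-\sum_{f\ \mathrm{far},\ \varrho(f)\leq R}\frac{\Delta_f}{\varrho(f)^2}+C .$$
\end{lemma}

\begin{proof}
For a far edge $e$ let $n=\nabla r$ at its midpoint, and put $\xi=n\cdot\tau_e$, $\zeta=n\cdot\nu_e$ and $y=Y_e$. Since $|\nabla^2r|\leq1/r$, we have $\nabla_e\varrho=(\xi,\ell_e\zeta)+O(1/\varrho_e)$. Moreover,
$$(y_1\xi+y_2\ell_e\zeta)^2=\sum_{f\supset e}\Big[a_f\zeta^2+\frac{y_1^2}2(\xi^2-\zeta^2)+2a_fy_1y_2\,\xi\zeta-t_{e,f}Q_{\ell_e}(y)\zeta^2\Big].$$
Divide by $\varrho_e^2$, and in the term belonging to $f$ replace $y,n,\varrho_e$ by $Y_f,n_f,\varrho(f)$. The squares of consecutive edges of $f$ share a corner, and $w_f$ is one of these corners. So $|Y_e-Y_f|\leq C\sum_{e'\subset f}\sqrt{\mu_{e'}}$ by \eqref{st3}. By \eqref{errors} and $\sum\varrho_e^{-3}<\infty$, the total error is bounded.

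For a fixed unit vector $n$, summation over the sides of a regular $m$-gon gives $\sum\xi^2=\sum\zeta^2=m/2$ and $\sum\xi\zeta=0$. So $f$ contributes $(|f|-\Delta_f)/\varrho(f)^2$. The cells within bounded distance of $\{r=R\}$ contribute $O(1/R)$. Finally $\sum_{\varrho(f)\leq R}|f|/\varrho(f)^2=2\pi\alpha\log R+O(1)$ by Lemma \ref{cone}.
\end{proof}

We now choose $\K$ with large area, subject to $\Delta_f\geq0$.

\begin{lemma}\label{body}
The norm can be chosen so that $\Delta_f\geq0$ for all pairs and all far faces, and
\begin{enumerate}
\item[(i)] $|\K|=2\pi/3$ if all far faces have degree $3,4$ or $6$;
\item[(ii)] $|\K|>2\pi/3$ if all far vertices have pattern $(4,8,8)$;
\item[(iii)] $|\K|>8\pi/15$ if all far faces have degree $3,4,6$ or $12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_1>q_2>0$, $0<p_1<p_2$ and $t=\sqrt{(q_1-q_2)/(p_2-p_1)}$. Integration in polar coordinates shows that the intersection of the two ellipses $\{q_jy_1^2+p_jy_2^2\leq1\}$ has area
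\begin{equation}\label{ellipses}
\frac2{\sqrt{p_1q_1}}\arctan\Big(t\sqrt{\frac{p_1}{q_1}}\Big)+\frac2{\sqrt{p_2q_2}}\arctan\Big(\frac1t\sqrt{\frac{q_2}{p_2}}\Big).
\end{equation}
In particular, for $\ell_1<\ell_2$ the set $\K(\ell_1,\ell_2)=\{Q_{\ell_1}\geq0,\ Q_{\ell_2}\geq0\}$ has area $4\arctan\sqrt{\ell_1/\ell_2}$. By concavity in $\ell$, we have $Q_\ell\geq0$ on this set for all $\ell\in[\ell_1,\ell_2]$.

In case (i) all far edges have $\ell_e\in[1/\sqrt3,\sqrt3]$, and we take $\K=\K(1/\sqrt3,\sqrt3)$. In case (ii) $\ell_e$ takes two values $\ell_1,\ell_2$ of ratio $\sqrt2<3$, and we take $\K=\K(\ell_1,\ell_2)$.

In case (iii) put $L=2+\sqrt3$ and $q=3\sqrt3/L^2=0.37306\ldots$, and take
$$\K=\Big\{\sqrt3\,y_1^2+\frac{y_2^2}{\sqrt3}\leq1,\quad q\,y_1^2+\frac{5y_2^2}{\sqrt3}\leq1\Big\}.$$
The two terms of \eqref{ellipses} are $0.833\ldots$ and $0.844\ldots$, so $|\K|>1.677>8\pi/15$. Since $q>\sqrt3/5$, we have $\K\subset\K(1/\sqrt3,5/\sqrt3)$. An edge between two dodecagons has $\ell_e=L$. Every other far edge has $\ell_e\leq1+\sqrt3<5/\sqrt3$, so $Q_{\ell_e}\geq0$ on $\K$. Thus only dodecagons $f$ need attention. An edge between a dodecagon and a triangle has $\ell_e=L/\sqrt3$, and
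\begin{equation}\label{dodec}
Q_L+2Q_{L/\sqrt3}=\frac{L^2}{\sqrt3}\Big(1-q\,y_1^2-\frac{5y_2^2}{\sqrt3}\Big)\geq0\quad\text{on }\K .
\end{equation}

Number the edges of $f$ by $j\in\mathbb Z/12$, and write $z_j=(n_f\cdot\nu_j)^2=\cos^2(\vartheta+j\pi/6)$. Let $J$ be the set of edges shared with dodecagons, and let $J'=(J-1)\cup(J+1)$. The only pattern with two dodecagons is $(3,12,12)$, so the edges in $J'$ are shared with triangles. We claim that $\sum_{J'}z_j\geq\sum_Jz_j$. We use the identities
$$z_j+z_{j+2}+z_{j+4}=\tfrac32,\qquad z_j+z_{j+2}=z_{j+1}+\tfrac12 .$$
If $J$ has six elements, both sums equal $3$. Otherwise split $J$ into maximal chains $\{j+1,j+3,\dots,j+2l-1\}$. The corresponding sets $\{j,j+2,\dots,j+2l\}$ partition $J'$. By the first identity we may cancel triples and assume $l\in\{0,1,2\}$. The difference of the two sums is then $z_j$, $\frac12$ or $z_{j+5}$ respectively. This proves the claim. With \eqref{dodec} it gives
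$$\Delta_f\geq\frac12Q_L(Y_f)\sum_Jz_j+Q_{L/\sqrt3}(Y_f)\sum_{J'}z_j\geq0 .\qedhere$$
\end{proof}

Combining \eqref{LA2} with Lemmas \ref{facewise} and \ref{body}, the valence $k$ of any pair of growth $d$ satisfies
\begin{equation}\label{valence}
k\leq\pi\alpha d/|\K| .
\end{equation}
To obtain $3d$ rather than $3d+1$ for even $d$, we need to examine the case of equality.

\begin{lemma}\label{rigid}
Suppose that all far faces have degree $3,4$ or $6$, and that $k=\frac32\alpha d$ is a positive integer. Then there is no two dimensional space $W$ of pairs of growth $d$ whose nonzero elements all have valence at least $k$.
\end{lemma}

\begin{proof}
Suppose that $W$ exists, and use $\K=\K(1/\sqrt3,\sqrt3)$. By \eqref{valence}, every nonzero element of $W$ has valence exactly $k$. Let $\Psi$ be a normalization of such an element. Since $k|\K|=\pi\alpha d$, inequality \eqref{LA1} and Lemma \ref{facewise} give
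$$\frac1d\sum_{\varrho_e\leq R}\delta_e^2+d\sum_{\varrho(f)\leq R}\frac{\Delta_f}{\varrho(f)^2}\leq2\pi\alpha\log\frac{M(R)}{R^d}+C,\qquad \delta_e:=|\sqrt{\mu_e}-d\,b_e| .$$
The left side is nonnegative, and $M(R)\leq CR^d$. Hence
\begin{equation}\label{equality}
\sum_e\delta_e^2<\infty,\qquad\sum_f\frac{\Delta_f}{\varrho(f)^2}<\infty,\qquad M(R)\geq cR^d .
\end{equation}

Let $\mathcal C$ be the cone of Lemma \ref{cone} without its apex. Define $\Psi_R(z)=R^{-d}w_f$ when $Rz\in f$. These step functions are uniformly bounded on compact subsets of $\mathcal C$. As $\sqrt{\mu_e}\leq C/\varrho_e+\delta_e$, all but finitely many edges are small in the sense of the proof of Lemma \ref{stokes}. So for all but finitely many $f$ and all $e\subset f$,
$$|s_e|\leq C\br{w_f}\sqrt{\mu_e}\leq C\br{w_f}/\varrho_e+C\varrho_e^d\,\delta_e .$$
Let $U\Subset U'$ be open subsets of a fixed compact annulus in $\mathcal C$. By \eqref{equality} and the Cauchy--Schwarz inequality, the sum of $\delta_e$ over the edges in $RU$ is $o(R)$. Therefore
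\begin{equation}\label{BV}
R^{-d-1}\sum_{e\subset RU}|s_e|\leq C\int_{U'}|\Psi_R|+o(1).
\end{equation}
Up to a constant, the left side bounds the total variation of $\Psi_R$ on any compact subset of $U$, for large $R$. So along a subsequence $\Psi_R\to\Psi_\infty$ in $L^1_{loc}(\mathcal C)$, and locally $|D\Psi_\infty|\leq C|\Psi_\infty|\,dz$ as measures. Thus $\Psi_\infty$ is locally Lipschitz, and by Gronwall's inequality it vanishes either everywhere or nowhere. In the first case \eqref{BV} and \eqref{Mbound} give $M(R)=o(R^d)$ along the subsequence, contrary to \eqref{equality}. So $\Psi_\infty$ has no zero.

Normalization only multiplies $\Psi_\infty$ by a positive number. Choose one subsequence for a basis of $W$, and fix $z_0\in\mathcal C$. Then $\Psi\mapsto\Psi_\infty(z_0)$ is an injective linear map $W\to\R^2$, hence onto. Take the elements with values $(0,1)$ and $(1,0)$, and let $\Psi',\Psi''$ be their normalizations. Given $\epsilon>0$, there is a disk $U$ about $z_0$ such that, along the subsequence, all but $o(R^2)$ faces $f\subset RU$ satisfy
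$$|(Y'_f)_1|\leq\epsilon\qquad\text{and}\qquad |(Y''_f)_2|\leq\epsilon .$$

On $\K$ we have $y_1^2,y_2^2\leq1/\sqrt3$. If $f$ is not a hexagon, its edges have $\ell_e\leq(1+\sqrt3)/2<\sqrt3$, and $Q_{\ell_e}(Y_f')\geq\ell_e(1-\ell_e/\sqrt3)-\epsilon^2$. If $f$ is a hexagon, its edges have $\ell_e\geq2/\sqrt3$, and $Q_{\ell_e}(Y_f'')\geq1/\sqrt3-3\epsilon^2$. So for small $\epsilon$ we have $\Delta_f'+\Delta_f''\geq c$ on at least $cR^2$ faces in $RU$. This contradicts the convergence of the second series in \eqref{equality}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha>0$ and let $\mathcal H$ be as in Lemma \ref{reduction}. Part (i) of that lemma and \eqref{valence} give
$$\dim\mathcal H\leq1+n_1\leq1+2\lfloor\pi\alpha d/|\K|\rfloor .$$
By Lemmas \ref{faces} and \ref{body} this proves \eqref{all}. It also proves the bound $2\lfloor\frac32\alpha d\rfloor+1$ when there are finitely many dodecagons. That bound is at most $\lceil3\alpha d\rceil$ unless $3\alpha d=2k$ is an even integer. In this case $n_1\leq2k-1$: in case (ii) of Lemma \ref{body} because $|\K|>2\pi/3$, and in case (i) by Lemmas \ref{reduction}(ii) and \ref{rigid}. Hence $\dim\mathcal H\leq2k$, which completes the proof of \eqref{sharp}.
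\end{proof}

\section{Sharpness of the Estimate}

We use two choices of periodic tilings $T_1,T_2$, where $T_2$ subdivides the largest faces of $T_1$.
\begin{enumerate}
\item[(A)] $T_1$ is the hexagonal tiling. In $T_2$ each hexagon is cut into six triangles.
\item[(B)] $T_1$ is the tiling with pattern $(3,12,12)$. In $T_2$ each dodecagon is cut into six central triangles, surrounded by a ring of six squares and six triangles. The triangles of the ring lie on the edges shared by two dodecagons.
\end{enumerate}

Among maps $Z_i:V(T_i)\to\R^2$ with $Z_i(x)-x$ periodic, minimize $\sum|\partial_eZ_i|^2$ over a period cell. By convexity there is a minimizer equivariant under all symmetries of $T_i$. Its coordinates are harmonic. By the sixfold symmetry there is a number $\sigma_i$ with
\begin{equation}\label{cell}
\sum_{e\in\text{cell}}\partial_eZ_i\otimes\partial_eZ_i=\sigma_i\,|\text{cell}|\,\mathrm{Id}.
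\end{equation}

In case (A), $Z_i$ is the identity and the common cell has $3$ or $9$ edges. So $\sigma_1/\sigma_2=1/3$.

In case (B), place adjacent dodecagon centres at $(0,0)$ and $(L,0)$, where $L=2+\sqrt3$. An equivariant map is determined by the image $(L/2,b)$ of the vertex $(L/2,1/2)$ and, for $T_2$, the image $(a,0)$ of the vertex $(1,0)$. The energies per cell of $T_1$ and $T_2$ are
$$12b^2+18\Big(\frac L{2\sqrt3}-b\Big)^2\quad\text{and}\quad 12a^2+12\Big(\frac L2-a\Big)^2+24b^2+18\Big(\frac L{2\sqrt3}-b\Big)^2 .$$
Their minima are $\frac35L^2$ and $\frac{33}{14}L^2$. So $\sigma_1/\sigma_2=14/55$.

Fix $n\geq1$ and use polar coordinates $(r,\vartheta)$. Let $\sigma=\sigma_2$ on the $n$ sectors $|\vartheta-2\pi j/n|<\pi/(2n)$, and $\sigma=\sigma_1$ on the $n$ others. Let $\Gamma_n$ be obtained from $T_1$ by subdividing those largest faces whose centres lie in the sectors of the first kind. It is an edge-to-edge tiling by regular polygons, so $\Phi\equiv0$.

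\begin{theorem}\label{sectors}
For $\lambda=\frac{2n}\pi\arctan\sqrt{\sigma_1/\sigma_2}$ we have $\dim H^\lambda(\Gamma_n)\geq n$.
\end{theorem}

We first consider the limiting equation $\mathcal Lw:=\sigma^{-1}\dv(\sigma\nabla w)=0$. Let $\varphi_j$ be an orthonormal basis of $L^2(S^1,\sigma\,d\vartheta)$ with $-(\sigma\varphi_j')'=\lambda_j^2\sigma\varphi_j$, where $0=\lambda_0<\lambda_1\leq\cdots$. Let $B_R$ be the Euclidean disk of radius $R$ about the origin, and put
$$w_R(z)=w(Rz),\qquad I_w(R)=\int_{B_1}\sigma w_R^2 .$$
By separation of variables, a $W^{1,2}_{loc}$ solution in such a disk has the form $w=\sum c_jr^{\lambda_j}\varphi_j$, and
\begin{equation}\label{series}
I_w(t)=\sum_j\frac{c_j^2}{2\lambda_j+2}\,t^{2\lambda_j}.
\end{equation}
Let $\mathcal P$ be the span of the functions $r^{\lambda_j}\varphi_j$ with $\lambda_j\leq\lambda$.

\begin{lemma}\label{spectrum}
$\dim\mathcal P\geq n$.
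\end{lemma}

\begin{proof}
Put $y=\lambda\pi/(2n)$, so that $\tan^2y=\sigma_1/\sigma_2$. Define $\varphi=\cos\lambda\vartheta$ for $|\vartheta|\leq\frac\pi{2n}$, and $\varphi=\cot y\,\sin\big(\lambda(\frac\pi n-|\vartheta|)\big)$ for $\frac\pi{2n}\leq|\vartheta|\leq\frac\pi n$. Both $\varphi$ and $\sigma\varphi'$ are continuous. So $\varphi$ is a Dirichlet eigenfunction on $[-\frac\pi n,\frac\pi n]$ with eigenvalue $\lambda^2$. Extend it by zero. Its rotations by multiples of $2\pi/n$ span an $n$-dimensional space on which the Rayleigh quotient equals $\lambda^2$. Now apply the min--max principle.
\end{proof}

We extend a function on the vertices of $\Gamma_n$ to $\R^2$ by giving the centre of each face the mean of its vertex values, and interpolating linearly on the triangles spanned by the centre and an edge. On each face, $\int u^2$ is comparable to $\sum u(x)^2$, and $\int|\nabla u|^2$ is comparable to $\sum(\partial_eu)^2$.

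\begin{lemma}\label{homog}
Let $0<s<1$. Let $\zeta$ be continuous, compactly supported in $B_1$, and smooth on each closed sector. If $R$ is large and $u$ is harmonic at all vertices in $B_R$, then
$$\|u_R\|_{W^{1,2}(B_s)}\leq C_s\,I_u(R)^{1/2},\qquad\Big|\int\sigma\nabla u_R\cdot\nabla\zeta\Big|\leq C_\zeta\,R^{-1/5}I_u(R)^{1/2},$$
with constants independent of $u$.
\end{lemma}

\begin{proof}
By homogeneity assume $I_u(R)\leq1$. The Caccioppoli inequality shows that in $B_{sR}$ we have $\sum u(x)^2\leq CR^2$ and $\sum(\partial_eu)^2\leq C_s$. This gives the first estimate.

Let $Z=Z_i$ at the vertices of $\Gamma_n$ lying in a sector with $\sigma=\sigma_i$, beyond a fixed large distance from the bounding rays. Let $Z(x)=x$ elsewhere. Put $\epsilon=R^{-2/5}$. Take a cutoff $h$ that vanishes within distance $\epsilon$ of the rays, equals $1$ beyond distance $2\epsilon$, and satisfies $|\nabla^jh|\leq C\epsilon^{-j}$. Set $\xi=h\nabla\zeta$. We evaluate $\zeta$ and $\xi$ on a vertex $x$ at the point $Z(x)/R$, and a bar denotes the mean over the two ends of an edge.

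Harmonicity of $u$ gives $\sum\partial_eu\,\partial_e\zeta=0$. The difference $\partial_e\zeta-R^{-1}\bar\xi\cdot\partial_eZ$ is $O(R^{-1})$ on $O(\epsilon R^2)$ edges, and $O(R^{-2})$ on the others. Hence
$$R^{-1}\sum\partial_eu\ \bar\xi\cdot\partial_eZ=O(\sqrt\epsilon).$$
Since $Z$ is harmonic on the support of $\xi$, we have $\sum\partial_e(u\xi)\cdot\partial_eZ=0$. So the left side above equals $-R^{-1}\sum\bar u\,\partial_e\xi\cdot\partial_eZ$. On each period cell freeze $u$ and $D\xi$, and apply \eqref{cell}. The errors are $O(\epsilon^{-1}R^{-1})$ and $O(\epsilon^{-2}R^{-1})$ respectively, and the result is
$$-\int\sigma u_R\dv\xi=\int\sigma\nabla u_R\cdot\xi=\int\sigma\nabla u_R\cdot\nabla\zeta+O(\sqrt\epsilon).$$
Finally, $\sqrt\epsilon=\epsilon^{-2}R^{-1}=R^{-1/5}$.
\end{proof}

Thus any sequence of such functions $u_R$, with $R\to\infty$ and $I_u(R)$ bounded, has a subsequence converging in $L^2_{loc}(B_1)$ to a solution of $\mathcal Lw=0$. We combine this compactness, used as in Avellaneda--Lin \cite{AL}, with the three circles scheme of Ding \cite{Di}. A last step recovers the exact exponent.

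\begin{proof}[Proof of Theorem \ref{sectors}]
Fix $\beta>\lambda$ such that no $\lambda_j$ lies in $(\lambda,\beta]$.

\emph{Step 1.} There is $R_0$ such that for $R\geq R_0$ and $u$ harmonic in $B_R$,
\begin{equation}\label{three}
I_u(R)\leq4^\beta I_u(R/2)\quad\Longrightarrow\quad I_u(R/2)\leq4^\beta I_u(R/4).
\end{equation}
Otherwise, normalize $I_u(R/2)=1$ and pass to a limit. We obtain a solution $w$ with $I_w(1)\leq4^\beta$, $I_w(\frac12)=1$ and $I_w(\frac14)\leq4^{-\beta}$. By \eqref{series},
$$0\geq I_w(1)-2\cdot4^\beta I_w(\tfrac12)+16^\beta I_w(\tfrac14)=\sum_j\frac{c_j^2}{2\lambda_j+2}\big(1-4^{\beta-\lambda_j}\big)^2 .$$
So $w=0$, a contradiction.

\emph{Step 2.} Call $R$ dyadic if $R=2^mR_0$ with an integer $m\geq0$. For such $R$ and $P\in\mathcal P$, let $u$ be harmonic at the vertices in $B_R$ and equal to $P(x/R)$ at the other vertices. Comparison with a Lipschitz function that agrees with $P$ outside $B_{1/2}$ shows that $u_R$ is bounded in $W^{1,2}(B_2)$. Every limit solves $\mathcal Lw=0$ in $B_1$ and equals $P$ outside. Hence $u_R\to P$ in $L^2(B_1)$.

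For $P\neq0$ we have $0<I_P(1)\leq4^\lambda I_P(\frac12)$. Since $\mathcal P$ is finite dimensional, for large $R$ we get $0<I_u(R)\leq4^\beta I_u(R/2)$ for all $P\neq0$ at once. By \eqref{three} this inequality passes to all smaller dyadic scales. In particular $u\mapsto I_u(R_0)$ is positive definite on this space of functions. Choose an orthonormal basis for it, and let $R\to\infty$ along a subsequence on which the basis converges pointwise. By Lemma \ref{spectrum} we obtain a space $\mathcal H$ of harmonic functions on $\Gamma_n$ with $\dim\mathcal H\geq n$ and
\begin{equation}\label{doubling}
0<I_u(2R)\leq4^\beta I_u(R)\qquad\text{for all }u\in\mathcal H\setminus\{0\}\text{ and all dyadic }R .
\end{equation}

\emph{Step 3.} We show that $\mathcal H\subset H^\lambda(\Gamma_n)$. Take a smooth $h(r)$ equal to $1$ for $r\leq\frac14$ and to $0$ for $r\geq\frac12$. Put $\psi_0=h\varphi_0\log r$, and $\psi_j=hr^{-\lambda_j}\varphi_j$ for $0<\lambda_j\leq\lambda$. Define the vector $A(w)$ by
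$$A_j(w)=\int_{\{r>0\}}\sigma w\,\mathcal L\psi_j .$$
By Green's formula, $A_j(r^{\lambda_i}\varphi_i)\neq0$ exactly when $i=j$. So $A$ is injective on $\mathcal P$.

Fix $u\in\mathcal H\setminus\{0\}$. By \eqref{doubling} and Lemma \ref{homog}, every sequence of dyadic $R\to\infty$ has a subsequence along which $u_R/I_u(R)^{1/2}$ converges in $L^2_{loc}(\R^2)$. The limit is an entire solution with $I_w(1)=1$ and $I_w(2^m)\leq4^{\beta m}$. By \eqref{series} it is a nonzero element of $\mathcal P$. Hence
\begin{equation}\label{control}
I_u(R)^{1/2}\leq C|A(u_R)|\qquad\text{for large dyadic }R .
\end{equation}
The function $\zeta_j=\psi_j-2^{\lambda_j}\psi_j(2\,\cdot)$ is constant near the origin, so Lemma \ref{homog} applies to it. A change of variables gives
$$A_j(u_{2R})-2^{\lambda_j}A_j(u_R)=-\int\sigma\nabla u_{2R}\cdot\nabla\zeta_j=O\big(R^{-1/5}I_u(2R)^{1/2}\big).$$
With \eqref{doubling} and \eqref{control}, this yields $|A(u_{2R})|\leq(2^\lambda+CR^{-1/5})|A(u_R)|$. The errors are summable over dyadic $R$. So $|A(u_R)|\leq CR^\lambda$, and $I_u(R)\leq CR^{2\lambda}$. The mean value inequality \eqref{mvi} now gives $u\in H^\lambda(\Gamma_n)$.
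\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
In case (A), $\lambda=n/3$. In case (B), $\arctan\sqrt{14/55}=0.46726\ldots$, so $\lambda<n/3.36$. Apply Theorem \ref{sectors} with $n=\lfloor3d\rfloor$ or $n=\lfloor3.36\,d\rfloor$ respectively. If $n=0$ there is nothing to prove.
\end{proof}

\end{document}
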